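\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\IRS}{IRS}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Extending approximate homomorphisms]{A short proof that approximate homomorphisms extend to sofic approximations of orbit equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hayes and Kunnawalkam Elayavalli that approximate permutation actions of a countable group extend to a sofic approximation of the Bernoulli shift over their invariant random subgroup. The points of the Loeb space are given independent random labels. Since every orbit is a null set, almost every labelling defines a factor map onto the Bernoulli shift, and the full group lifts along this map.
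\end{abstract}

\maketitle

\section{Introduction}

This note revisits the main theorem of Hayes and Kunnawalkam Elayavalli \cite{HKE}. That theorem concerns \emph{approximate homomorphisms} of a countable group $G$, meaning maps $\sigma_n\colon G\to\Sym(d_n)$ with
\[\lim_{n\to\infty}\frac{1}{d_n}\bigl|\{j:\sigma_n(gh)j\ne\sigma_n(g)\sigma_n(h)j\}\bigr|=0\quad\text{for all }g,h\in G.\]
Along a free ultrafilter $\omega$, they define a homomorphism $\sigma_\omega$ from $G$ to the ultraproduct $\cS_\omega$ of the groups $\Sym(d_n)$ with their normalized Hamming metrics.

The fixed point statistics of $\sigma_\omega$ are recorded by an invariant random subgroup $\IRS(\sigma_\omega)$. By work of Becker--Lubotzky--Thom \cite{BLT}, this invariant governs the permutation stability of amenable groups. Ab\'ert--Glasner--Vir\'ag \cite{AGV} attached to each invariant random subgroup $\Theta$ a Bernoulli shift whose stabilizers have law $\Theta$. The theorem says that $\sigma_\omega$ always models the whole orbit equivalence relation of this shift.

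\begin{thm}[{\cite[Theorem 1.1]{HKE}}]\label{thm:main}
Let $\sigma_n\colon G\to\Sym(d_n)$ be approximate homomorphisms of a countable group, and let $\omega$ be a free ultrafilter on $\bN$ with $\lim_{n\to\omega}d_n=\infty$. Put $\Theta=\IRS(\sigma_\omega)$. Then the orbit equivalence relation $\cR$ of the $\Theta$-Bernoulli shift with base $[0,1]$ has a sofic approximation extending $\sigma_\omega$.
\end{thm}

The condition on $d_n$ is implicit in \cite{HKE}. It is necessary, since the $L^\infty$-algebra of an atomless space does not embed in a matrix algebra.

For $\Theta=\delta_{\{e\}}$ the result goes back to Elek--Lippner \cite[Proposition 7.1]{EL} and Bowen \cite[Theorem 8.1]{Bow}; see also Popa \cite{Popa}. Ozawa's short proof that such Bernoulli shifts are sofic, presented in \cite[Theorem 2.1]{Pau}, replaces $\sigma_n$ by $2^{d_n}$ copies of itself, so it does not extend the given approximation. For general $\Theta$, the paper \cite{HKE} gives a direct proof and sketches a second one. The second rests on Tucker-Drob's non-free version \cite[Theorem 1.5]{TD} of the Ab\'ert--Weiss theorem \cite{AW}, which then carries the probabilistic work.

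\subsection*{Comments on the proof}
The direct proof in \cite{HKE} labels the finite sets at random and passes to the ultraproduct at the end. We pass to the ultraproduct first, \emph{for the spaces of labellings as well as for the finite sets}. Then $G$ acts exactly, and labels at distinct points are still exactly independent. This has the following effect on the five steps of that proof.
\begin{itemize}
\item The computation of means on product test functions disappears. The labels on an orbit with stabilizer $H$ are, by definition, a Bernoulli process on the cosets of $H$.
\item The variance estimate becomes the remark that a countable set is null.
\item The estimate for approximate equivariance becomes an identity.
\item The diagonal choice of good labellings becomes a countable intersection of conull sets.
\item The extension from a dense subalgebra to the von Neumann algebra of $\cR$ is not needed. We obtain a point map that is bijective on each orbit, and lift the full group along it.
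\end{itemize}
Beyond textbook analysis, the only result we quote is the existence of Loeb measure.

The tools have earlier sources. Random labels and second moments are used in \cite{EL,Bow,AW,HKE}, and random partitions of ultraproducts in \cite[\S6.1]{ES}. The identity \eqref{eq:variance} is the argument behind Sun's exact law of large numbers \cite[Theorem 3.8]{Sun}, and Lemma \ref{lem:limits}(ii) is the elementary case of Keisler's Fubini theorem \cite{Kei}. Lemma \ref{lem:piecewise} is a pointwise form of P\u{a}unescu's \cite[Lemma 1.6]{Pau}, with the same idea of proof. We prove each of these in the form needed. Our contribution is to combine them on the Loeb space of labellings, where the approximation arguments are no longer required.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} sets up the Loeb space and the action on it. Section \ref{sec:background} defines the terms in Theorem \ref{thm:main} and restates it. The proof is in Section \ref{sec:proof}, and Section \ref{sec:app} recalls its main consequence.

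\section{Preliminaries}\label{sec:prelim}

Fix $G$, $(\sigma_n)$ and $\omega$ as in Theorem \ref{thm:main}. We write $u_d$ for the uniform measure on $[d]=\{1,\dots,d\}$ and $m$ for Lebesgue measure on $[0,1]$. A statement holds for \emph{$\omega$-most} $n$ if it holds on a set belonging to $\omega$.

\subsection{Preliminaries on Loeb spaces}
For sets $X_n$, let $\prod_\omega X_n$ be the set of sequences $x=(x_n)$ with $x_n\in X_n$ for $\omega$-most $n$. Two sequences are identified if they agree for $\omega$-most $n$.

\begin{thm}[{Loeb \cite{Loeb}; see \cite[Proposition 1.7]{Car}}]\label{thm:loeb}
Let $(X_n,\nu_n)$ be probability spaces. Then $X=\prod_\omega X_n$ carries a $\sigma$-algebra and a probability measure $\nu$ with the following properties. For measurable $A_n\subseteq X_n$, the set $\prod_\omega A_n$ is measurable and has measure $\lim_{n\to\omega}\nu_n(A_n)$. Every measurable set differs from a set of this form by a null set.
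\end{thm}

We call $(X,\nu)$ the \emph{Loeb space} of the $(X_n,\nu_n)$. If $f_n$ are measurable maps from $X_n$ to a fixed compact metrizable space, their \emph{ultralimit} is the map $f(x)=\lim_{n\to\omega}f_n(x_n)$. This covers uniformly bounded scalar functions. We use the same word for maps of several variables.

\begin{lemm}\label{lem:limits}
\begin{enumerate}[(i)]
\item An ultralimit $f$ is measurable, and $f_*\nu=\lim_{n\to\omega}(f_n)_*\nu_n$ in the weak$^*$ topology. In particular, $\int f\,d\nu=\lim_{n\to\omega}\int f_n\,d\nu_n$ in the scalar case.
\item Let $F$ be an ultralimit of uniformly bounded, jointly measurable functions $F_n$ of finitely many variables. Integrating out one variable of $F$ gives another such ultralimit, and the iterated integral of $F$ does not depend on the order of integration.
\end{enumerate}
\end{lemm}

\begin{proof}
(i): By composing with continuous functions, it suffices to prove measurability and the integral formula in the scalar case. If all $f_n$ take values in one finite set, this is Theorem \ref{thm:loeb}. The general case follows by uniform approximation.

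(ii): By (i), a partial integral of $F$ is the ultralimit of the corresponding partial integrals of the $F_n$. Repeat this, and apply the usual Fubini theorem to each $F_n$.
\end{proof}

\subsection{Preliminaries on invariant random subgroups}
Let $(\cL,u)$ be the Loeb space of the $([d_n],u_{d_n})$. Each of its points has measure $\lim_{n\to\omega}1/d_n=0$. Permutations $p_n\in\Sym(d_n)$ induce a measure-preserving bijection $z\mapsto(p_nz_n)$ of $\cL$. Two sequences induce almost everywhere equal maps exactly when they define the same element of $\cS_\omega$. We therefore regard $\cS_\omega$ as a group of transformations of $\cL$ modulo null sets.

Write $gz=(\sigma_n(g)z_n)$. Outside a null set, $(gh)z=g(hz)$ for all $g,h\in G$. Remove the translates of this null set under the countable group generated by the maps $z\mapsto gz$. What remains is a conull set $\cL_0$ on which $G$ acts.

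Identify subsets of $G$ with points of $\{0,1\}^G$, and let $\Sub(G)$ be the closed set of subgroups. An \emph{invariant random subgroup} is a conjugation-invariant Borel probability measure on $\Sub(G)$. Put $S_n(j)=\{g:\sigma_n(g)j=j\}$. By definition,
\[\Theta=\IRS(\sigma_\omega)=\lim_{n\to\omega}(S_n)_*u_{d_n}.\]
The ultralimit of the maps $S_n$ is $z\mapsto G_z=\{g:gz=z\}$. So Lemma \ref{lem:limits}(i) shows, as was remarked in \cite[\S2.1]{HKE}, that
\begin{equation}\label{eq:stab}
\text{the stabilizer $G_z$ has law $\Theta$ under $u$.}
\end{equation}
In particular, $\Theta$ is an invariant random subgroup.

\section{Background on Bernoulli shifts, sofic approximations and Theorem \ref{thm:main}}\label{sec:background}

Let $G$ act on the compact metrizable space $K=\{0,1\}^G\times[0,1]^G$ by
\[g(H,y)=(gHg^{-1},gy),\qquad (gy)(a)=y(g^{-1}a).\]

\begin{defn}
For $H\in\Sub(G)$, let $\mu_H$ be the law of $(H,y)$, where $y$ is constant on each coset $Ha$ and its values on distinct cosets are independent with law $m$. The \emph{$\Theta$-Bernoulli shift with base $[0,1]$} is the action on $K$ with the invariant measure $\mu_\Theta=\int\mu_H\,d\Theta(H)$.
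\end{defn}

Since $m$ has no atoms, every $\mu_H$ is concentrated on the invariant Borel set
\[Y=\{(H,y)\in\Sub(G)\times[0,1]^G:\ y(a)=y(b)\Leftrightarrow Ha=Hb\ \text{ for all }a,b\in G\}.\]
We may thus take $(Y,\mu_\Theta)$ as the underlying space of the shift. Note that
\begin{equation}\label{eq:stabY}
\text{the stabilizer of $(H,y)\in Y$ is $H$.}
\end{equation}
Indeed, $H$ fixes $(H,y)$, and $gy=y$ gives $y(g^{-1})=y(e)$, whence $g\in H$.

Let $\cR$ be the orbit equivalence relation on $Y$. Its \emph{full group} $[\cR]$ consists of the Borel bijections of $Y$ that map each orbit onto itself, modulo equality almost everywhere. (Allowing bijections between conull sets gives the same group: restrict to an invariant conull Borel set and extend by the identity.) The action defines a homomorphism $\Xi\colon G\to[\cR]$.

Let $(\cM,\tau_\omega)$ be the tracial ultraproduct of the algebras $M_{d_n}(\bC)$. It contains $\cS_\omega$, via permutation matrices. It also contains the ultraproduct of the diagonal algebras $\ell^\infty(d_n)$, which is $L^\infty(\cL,u)$. Indeed, taking ultralimits of bounded sequences $a_n\in\ell^\infty(d_n)$ is a $*$-homomorphism of $C^*$-algebras into $L^\infty(\cL,u)$. Its kernel is $\{(a_n):\lim_{n\to\omega}\|a_n\|_2=0\}$, and its range is closed and contains every indicator function. For $a\in L^\infty(\cL,u)$ and $p\in\cS_\omega$ we have
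\begin{equation}\label{eq:matrix}
pap^{-1}=a\circ p^{-1},\qquad \tau_\omega(ap)=\int_{\Fix(p)}a\,du,
\end{equation}
because both formulas hold for matrices and pass to ultralimits. The following is the definition used in \cite{HKE}.

\begin{defn}\label{def:sofic}
A \emph{sofic approximation} of $\cR$ consists of a normal $*$-homomorphism $\rho\colon L^\infty(Y,\mu_\Theta)\to L^\infty(\cL,u)$ and a homomorphism $\widehat\sigma\colon[\cR]\to\cS_\omega$ such that, for all $f\in L^\infty(Y,\mu_\Theta)$ and $\gamma\in[\cR]$,
\[\widehat\sigma(\gamma)\rho(f)\widehat\sigma(\gamma)^{-1}=\rho(f\circ\gamma^{-1}),\qquad
\tau_\omega\bigl(\rho(f)\widehat\sigma(\gamma)\bigr)=\int_{\Fix(\gamma)}f\,d\mu_\Theta.\]
\end{defn}

In this language Theorem \ref{thm:main} reads as follows.

\begin{thm}\label{thm:precise}
The relation $\cR$ has a sofic approximation $(\rho,\widehat\sigma)$ with $\widehat\sigma\circ\Xi=\sigma_\omega$.
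\end{thm}

\section{The proof of Theorem \ref{thm:precise}}\label{sec:proof}

Let $(\Omega,\bP)$ be the Loeb space of the cubes $([0,1]^{d_n},m^{\otimes d_n})$. A point $x\in\Omega$ gives each $z\in\cL$ the label $x(z)=\lim_{n\to\omega}x_n(z_n)\in[0,1]$. Define
\[\Phi_x\colon\cL\to K,\qquad \Phi_x(z)=\bigl(G_z,\ (x(g^{-1}z))_{g\in G}\bigr).\]
As a function of $(x,z)$, this is the ultralimit of the Borel maps
\[(x_n,j)\mapsto\bigl(S_n(j),\ (x_n(\sigma_n(g^{-1})j))_{g\in G}\bigr),\]
so it is measurable in each variable. Each $\Phi_x$ is equivariant on $\cL_0$, since there $G_{hz}=hG_zh^{-1}$ and $g^{-1}(hz)=(h^{-1}g)^{-1}z$.

\begin{lemm}\label{lem:factor}
For $\bP$-almost every $x$, we have $(\Phi_x)_*u=\mu_\Theta$.
\end{lemm}

\begin{proof}
Finitely many distinct points of $\cL$ have distinct $n$th coordinates for $\omega$-most $n$. By Lemma \ref{lem:limits}(i), the labels $x(z)$, $z\in\cL$, are therefore independent random variables on $\Omega$, each with law $m$. For $z\in\cL_0$, the random variable $x\mapsto\Phi_x(z)$ reads only the labels on the orbit $Gz$, and $a^{-1}z=b^{-1}z$ exactly when $G_za=G_zb$. Hence, for $z,w\in\cL_0$:
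\begin{enumerate}[(a)]
\item $x\mapsto\Phi_x(z)$ has law $\mu_{G_z}$;
\item $x\mapsto\Phi_x(z)$ and $x\mapsto\Phi_x(w)$ are independent if $w\notin Gz$.
\end{enumerate}
Fix a real $f\in C(K)$, and put
\[F(x,z)=f(\Phi_x(z))-\int_\Omega f(\Phi_{x'}(z))\,d\bP(x').\]
By Lemma \ref{lem:limits}(ii), $F$ is a bounded ultralimit, and hence so is $F(x,z)F(x,w)$. The same lemma lets us exchange the order of integration:
\begin{equation}\label{eq:variance}
\int_\Omega\Bigl(\int_\cL F(x,z)\,du(z)\Bigr)^2d\bP(x)
=\int_\cL\int_\cL\Bigl(\int_\Omega F(x,z)F(x,w)\,d\bP(x)\Bigr)du(w)\,du(z)=0.
\end{equation}
The last equality holds because, by (b), the inner integral vanishes for $z\in\cL_0$ and $w\in\cL_0\setminus Gz$, and the countable set $Gz$ is null. So $\int F(x,z)\,du(z)=0$ for almost every $x$. By (a) and \eqref{eq:stab}, this says that
\[\int_\cL f\circ\Phi_x\,du=\int_\cL\int_K f\,d\mu_{G_z}\,du(z)=\int_K f\,d\mu_\Theta.\]
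Now let $f$ range over a countable dense set of real continuous functions.
\end{proof}

We also need to know that transformations pieced together from elements of $G$ belong to $\cS_\omega$.

\begin{lemm}\label{lem:piecewise}
Let $\cL_1\subseteq\cL_0$ be invariant and conull, and let $T$ be a bijection of $\cL_1$ that maps each orbit onto itself. If every set $A_g=\{z\in\cL_1:Tz=gz\}$ is measurable, then $T$ agrees almost everywhere with an element of $\cS_\omega$.
\end{lemm}

\begin{proof}
Choose $A_{g,n}\subseteq[d_n]$ so that $A_g$ differs from $\prod_\omega A_{g,n}$ by a null set. After removing all $G$-translates of these null sets from $\cL_1$, we may assume that $A_g=\cL_1\cap\prod_\omega A_{g,n}$ for every $g$. Enumerate $G$. Put $t_n(j)=\sigma_n(g)j$ for the first $g$ with $j\in A_{g,n}$, and $t_n(j)=j$ if there is none.

For $z\in\cL_1$, let $g$ be the first element with $z\in A_g$. Only finitely many elements precede $g$, so for $\omega$-most $n$ it is also the first with $z_n\in A_{g,n}$. Thus $Tz=(t_n(z_n))$. In particular, $\prod_\omega t_n([d_n])$ contains $T\cL_1=\cL_1$, and so $\lim_{n\to\omega}|t_n([d_n])|/d_n=1$. Restrict $t_n$ to a set containing exactly one preimage of each point of its image, and extend this injection to a permutation $p_n$ of $[d_n]$. Then $(p_n)$ agrees with $T$ almost everywhere.
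\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
By Lemma \ref{lem:factor}, we can fix $x$ so that $\Phi=\Phi_x$ sends $u$ to $\mu_\Theta$. Then $\cL_1=\cL_0\cap\Phi^{-1}(Y)$ is invariant and conull, and $\rho(f)=f\circ\Phi$ defines a normal $*$-homomorphism $L^\infty(Y,\mu_\Theta)\to L^\infty(\cL,u)$.

For $z\in\cL_1$, the points $z$ and $\Phi(z)$ have the same stabilizer, by \eqref{eq:stabY}. So $\Phi$ maps $Gz$ bijectively onto $G\Phi(z)$. Each $\gamma\in[\cR]$ therefore lifts to a unique bijection $T_\gamma$ of $\cL_1$ that maps each orbit onto itself and satisfies
\begin{equation}\label{eq:lift}
\Phi\circ T_\gamma=\gamma\circ\Phi.
\end{equation}
By uniqueness, $T_{\gamma\gamma'}=T_\gamma T_{\gamma'}$ and $T_{\Xi(g)}z=gz$. Changing $\gamma$ on a null set changes $T_\gamma$ only on a null set. Injectivity of $\Phi$ on orbits also gives
\begin{equation}\label{eq:pieces}
\{z\in\cL_1:T_\gamma z=gz\}=\cL_1\cap\Phi^{-1}\bigl(\{\xi\in Y:\gamma\xi=g\xi\}\bigr)\qquad(g\in G).
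\end{equation}
These sets are measurable, so by Lemma \ref{lem:piecewise} the map $T_\gamma$ defines an element $\widehat\sigma(\gamma)\in\cS_\omega$. Thus $\widehat\sigma$ is a homomorphism with $\widehat\sigma\circ\Xi=\sigma_\omega$. Finally, \eqref{eq:matrix}, \eqref{eq:lift} and the case $g=e$ of \eqref{eq:pieces} give
\begin{gather*}
\widehat\sigma(\gamma)\rho(f)\widehat\sigma(\gamma)^{-1}=f\circ\Phi\circ T_\gamma^{-1}=\rho(f\circ\gamma^{-1}),\\
\tau_\omega\bigl(\rho(f)\widehat\sigma(\gamma)\bigr)=\int_{\Phi^{-1}(\Fix(\gamma))}f\circ\Phi\,du=\int_{\Fix(\gamma)}f\,d\mu_\Theta.
\end{gather*}
These are the two identities of Definition \ref{def:sofic}.
\end{proof}

\section{An application of Theorem \ref{thm:main}}\label{sec:app}

We close with the main consequence drawn in \cite[Theorem 5.1]{HKE}, a form of the Newman--Sohler theorem \cite{NS}. The deduction is the one given in \cite{HKE}, where further applications to stability can be found.

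\begin{cor}
Suppose that $G$ is amenable and that $\psi_n\colon G\to\Sym(d_n)$ are approximate homomorphisms with $\IRS(\psi_\omega)=\IRS(\sigma_\omega)$. Then $\psi_\omega$ and $\sigma_\omega$ are conjugate in $\cS_\omega$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, both extend to sofic approximations of the same relation $\cR$. Orbit relations of probability measure-preserving actions of amenable groups are hyperfinite \cite{OW}. Any two sofic approximations of a hyperfinite relation in $\cM$ are conjugate by an element of $\cS_\omega$ \cite[Proposition 1.20]{Pau}. Composing with $\Xi$ gives the claim.
\end{proof}

\end{document}
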